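\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}

\title{\textsf{A short computation of the arithmetic Tutte polynomials\\
of the classical root systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The arithmetic Tutte polynomial of a root system depends on the lattice in
which the roots are placed. Ardila, Castillo, and Henley found twelve
generating functions, covering the types $A,B,C,D$ in their integer, root, and
weight lattices.

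We give one short proof of all twelve. We average over the dual lattice modulo
$q\ZZ^n$, and the resulting sums factor by the multinomial theorem. The same
computation covers every lattice between the root and weight lattices.
\end{abstract}

\section{\textsf{Introduction}}

A finite set of vectors in a lattice determines a zonotope and a toric
arrangement. Moci's arithmetic Tutte polynomial \cite{Moci} records, among
other things, the number of lattice points of the first and the Betti numbers
of the complement of the second. For the classical root systems this polynomial
was determined by Ardila, Castillo, and Henley \cite{ACH}. They obtained all of
their formulas by enumerating graphs and signed graphs, and all but one by
counting points over finite fields. They expected a point count to exist in the
remaining case too, the weight lattice of type $A$, but did not give one.

The goal of this paper is a single short count which gives all the formulas.
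The finite field method for a lattice $\Lambda$ is a sum over
$\mathrm{Hom}(\Lambda,\ZZ/q\ZZ)=\Lambda^*/q\Lambda^*$, a group which is awkward
to describe in the standard coordinates unless $\Lambda=\ZZ^n$. But the summand
is also periodic modulo $q\ZZ^n$, so we may average it over $\Lambda^*/q\ZZ^n$
instead. A point of this group is just a coloring of the $n$ coordinates by
integers or half-integers modulo $q$, subject to at most one congruence on the
sum of the colors. Such colorings are easy to count. The only tools we need are
the Smith normal form and the multinomial theorem.

Section \ref{sec:method} contains two general lemmas, and Section
\ref{sec:compute} deduces the twelve formulas from them. These two sections are
the whole proof. Section \ref{sec:other} treats the intermediate lattices, and
Section \ref{sec:checks} checks some small cases.

\subsection{\textsf{Preliminaries}}

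\subsubsection{\textsf{Arithmetic Tutte polynomials}}

Let $\Phi$ be a finite subset of a lattice $\Lambda\subset\RR^n$. A subset
$S\subseteq\Phi$ has \emph{rank} $r(S)=\dim\spn S$ and \emph{multiplicity}
$m(S)=[\Lambda\cap\spn S:\ZZ S]$. The \emph{arithmetic Tutte polynomial} is
\[
M_\Phi(x,y)=\sum_{S\subseteq\Phi}m(S)(x-1)^{r(\Phi)-r(S)}(y-1)^{|S|-r(S)}.
\]
In the variables $X=(x-1)(y-1)$ and $Y=y$, the \emph{arithmetic coboundary
polynomial} is $\psi_\Phi(X,Y)=(y-1)^{r(\Phi)}M_\Phi(x,y)$. We work with the
equivalent polynomial
\[
P^\Lambda_\Phi(X,Y)=X^{n-r(\Phi)}\psi_\Phi(X,Y)
=\sum_{S\subseteq\Phi}m(S)X^{n-r(S)}(Y-1)^{|S|}.
\]

\subsubsection{\textsf{Root systems and lattices}}\label{sec:lattices}

As in \cite{ACH}, we represent each classical root system by its positive roots
in $\ZZ^n$:
\begin{align*}
A_{n-1}&=\{e_i-e_j: i<j\}, & B_n&=D_n\cup\{e_1,\dots,e_n\},\\
D_n&=\{e_i\pm e_j: i<j\}, & C_n&=D_n\cup\{2e_1,\dots,2e_n\}.
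\end{align*}
A lattice $\Lambda$ of rank $n$ has the dual
$\Lambda^*=\{p\in\RR^n:\langle a,p\rangle\in\ZZ\text{ for all }a\in\Lambda\}$,
and $\Lambda^{**}=\Lambda$. Let $\one=(1,\dots,1)$ and $H=\one^\perp$. For
$k\geq1$ consider the dual pair
\[
L_k=\ZZ^n+\ZZ\cdot\tfrac1k\one,\qquad
L_k^*=\{p\in\ZZ^n: k\mid p_1+\dots+p_n\}.
\]
The \emph{integer lattice} is $L_1=\ZZ^n$ in every type. The root and weight
lattices are
\[
\begin{array}{l|cccc}
 & A_{n-1} & B_n & C_n & D_n\\ \hline
\text{root lattice }\Lambda_R & L_1\cap H & L_1 & L_2^* & L_2^*\\
\text{weight lattice }\Lambda_W & L_n\cap H & L_2 & L_1 & L_2
\end{array}
\]
In \cite{ACH} the weight lattice of $A_{n-1}$ is written as $\ZZ^n/\ZZ\one$.
The projection $a\mapsto a-\frac1n(\sum a_i)\one$ fixes the roots and
identifies that quotient with $L_n\cap H$, because $a-\frac jn\one$ lies in $H$
exactly when $j=\sum a_i$. Since $m(S)$ depends only on $\Lambda\cap\spn S$,
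and $A_{n-1}\subset H$, we may replace $L_k\cap H$ by $L_k$ in type $A$.
\textbf{Thus every lattice we need is some $L_k$, or is $L_2^*$.}

\subsection{\textsf{The formulas}}

Write $[f]_n$ for the coefficient of $Z^n/n!$ in a power series $f$. For each
type $\Phi=A,B,C,D$, the \emph{arithmetic Tutte generating functions}
$\Psi_\Phi$, $\Psi^R_\Phi$, $\Psi^W_\Phi$ are the series whose coefficient
$[\,\cdot\,]_n$ is the polynomial $P$ of the root system of that type in
$\RR^n$, taken in the integer, root, and weight lattice respectively.
Identities for these series refer to the coefficients with
$n\geq1$.\footnote{The factor $X^{n-r(\Phi)}$ is $X$ in type $A$, as in
\cite{ACH}. In the other types it is $1$, except for the empty configuration
$D_1$, where the formulas require it to be $X$. The term $n=0$ is a matter of
convention: the right-hand sides below have constant term $0$, $1$, or $2$.}
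The answers involve the \emph{deformed exponential function} and its products
over roots of unity,
\[
F(\alpha,\beta)=\sum_{j\geq0}\beta^{\binom j2}\frac{\alpha^j}{j!},\qquad
\Pi_d=\prod_{\omega^d=1}F(\omega Z,Y).
\]
If $f$ has constant term $1$, then $f^c$ means $\sum_j\binom cj(f-1)^j$, so
$[f^c]_n$ is a polynomial in $c$. The following three theorems are the main
results of \cite{ACH}.

\begin{theorem}[\cite{ACH}]\label{thm:Z}
In the \textbf{integer lattices},
\begin{align*}
\Psi_A&=F(Z,Y)^X,\\
\Psi_B&=F(2Z,Y)^{\frac X2-1}F(Z,Y^2)F(YZ,Y^2),\\
\Psi_C&=F(2Z,Y)^{\frac X2-1}F(YZ,Y^2)^2,\\
\Psi_D&=F(2Z,Y)^{\frac X2-1}F(Z,Y^2)^2.
\end{align*}
\end{theorem}

\begin{theorem}[\cite{ACH}]\label{thm:R}
In the \textbf{root lattices}, $\Psi^R_A=\Psi_A$, $\Psi^R_B=\Psi_B$, and
\begin{align*}
\Psi^R_C&=\tfrac12F(2Z,Y)^{\frac X2-1}\left(F(2Z,Y)+F(YZ,Y^2)^2\right),\\
\Psi^R_D&=\tfrac12F(2Z,Y)^{\frac X2-1}\left(F(2Z,Y)+F(Z,Y^2)^2\right).
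\end{align*}
\end{theorem}

\begin{theorem}[\cite{ACH}]\label{thm:W}
In the \textbf{weight lattices}, $\Psi^W_C=\Psi_C$, and
\begin{align*}
\Psi^W_A&=\sum_{d\geq1}\varphi(d)\left(\Pi_d^{X/d}-1\right),\\
\Psi^W_B&=F(2Z,Y)^{\frac X4-1}F(Z,Y^2)F(YZ,Y^2)
   \left(F(2Z,Y)^{\frac X4}+F(-2Z,Y)^{\frac X4}\right),\\
\Psi^W_D&=F(2Z,Y)^{\frac X4-1}F(Z,Y^2)^2
   \left(F(2Z,Y)^{\frac X4}+F(-2Z,Y)^{\frac X4}\right),
\end{align*}
where $\varphi$ is Euler's totient function.
\end{theorem}

\subsection{\textsf{Comparing the methods}}

The only earlier proof of the complete list that we know is the graph
enumeration in \cite[Section 4]{ACH}. It uses a six-parameter generating
function for signed graphs, eight lemmas which determine the multiplicities
$m(S)$, and a M\"obius inversion. The finite field proof in
\cite[Section 3]{ACH} omits $\Psi^W_A$. It uses Dirichlet's theorem, an
analysis of squares and non-squares under restriction maps between tori, and a
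separate enumeration of the characters of $L_2^*$ which do not extend to
$\ZZ^n$. None of these steps is needed here, and no multiplicity is ever
computed. The non-extendable characters are replaced by half-integer colorings.
Ten of the twelve formulas, including $\Psi^W_A$, become cases of the single
identity \eqref{eq:Lk}.

Several ingredients are due to others. Lemma \ref{lem:average} is the finite
field method of \cite{ACH} and of Br\"and\'en and Moci \cite{BM}, with a
different period lattice. The use of $\ZZ/q\ZZ$ in place of a field is standard
\cite{BM,KTT1,LTY}. Lemma \ref{lem:product} packages the counting argument of
\cite{Ardila,ACH}, whose type $A$ formula goes back to Tutte \cite{Tutte}. In
particular, for Theorem \ref{thm:Z} alone our proof is essentially the first
proof in \cite{ACH}. Detecting a congruence with roots of unity is classical
(see \cite{OS} for subset sums), and the case of $\pm1$ is used in \cite{ACH}
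for $\Psi^W_B$.

There are also close precedents for the characteristic polynomial, which is the
case $Y=0$. Kamiya, Takemura, and Terao \cite{KTT2} write the root lattice
count in types $C$ and $D$ as the mean of an integer count and a shifted count,
as in \eqref{eq:L2}; see also \cite[Section 3]{Tran}. Half-integer colorings
are a form of Zaslavsky's zero-free colorings \cite{Zas}. In type $A$, Aguiar
and Chan \cite{AC} study the toric arrangements of arbitrary graphs, and show
that the characteristic polynomial counts proper colorings with a divisibility
condition. In another direction, Moci \cite{Moci2} has recently given type $A$
generating functions for an equivariant refinement of $M_\Phi$.

What we add is the reduction to the lattices $L_k$ and $L_2^*$ together with
the common period lattice $q\ZZ^n$. This lets one product formula do all the
counting.

\subsection{\textsf{An example: $C_2$}}

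Take $C_2=\{2e_1,2e_2,e_1+e_2,e_1-e_2\}$ and $q=4$. Let $h(p)$ be the number of
roots $a$ with $\langle a,p\rangle\in4\ZZ$. Its values at the integer and
half-integer points $p=(p_1,p_2)$ modulo $4$ are
\[
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
0&4&1&2&1\\
1&1&1&1&1\\
2&2&1&4&1\\
3&1&1&1&1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
 &1/2&3/2&5/2&7/2\\ \hline
1/2&1&0&0&1\\
3/2&0&1&1&0\\
5/2&0&1&1&0\\
7/2&1&0&0&1
\end{array}
\]
The sums of $Y^{h(p)}$ over the two tables are $2Y^4+2Y^2+12Y$ and $8Y+8$. The
dual of $\ZZ^2$ gives the first table, and the dual $L_2$ of the root lattice
gives both. Accordingly, the first sum is $P^{\ZZ^2}_{C_2}(4,Y)$, and the mean
$Y^4+Y^2+10Y+4$ of the two sums is $P^{\Lambda_R}_{C_2}(4,Y)$. This agrees with
the Tutte polynomials $x^2+2y^2+4x+4y+3$ and $x^2+y^2+2x+2y+1$, computed from
the definition in \cite{ACH}.

\section{\textsf{Averaging over the dual lattice}}\label{sec:method}

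Let $\Phi\subset\ZZ^n$ be finite and let $q$ be a positive integer. We regard a
point $p\in\RR^n/q\ZZ^n$ as a \emph{coloring}, which gives the index $i$ the
color $p_i\in\RR/q\ZZ$. Since $\Phi\subset\ZZ^n$, the number
\[
h(p)=\#\{a\in\Phi:\langle a,p\rangle\in q\ZZ\}
\]
is well defined.

\begin{lemma}\label{lem:average}
Let $\Lambda\subset\RR^n$ be a lattice of rank $n$ containing $\Phi$. Suppose
that $q\ZZ^n\subseteq\Lambda^*$ and that $m(S)\mid q$ for all
$S\subseteq\Phi$. Then, with $G=\Lambda^*/q\ZZ^n$,
\[
P^\Lambda_\Phi(q,Y)=\frac{q^n}{|G|}\sum_{p\in G}Y^{h(p)}.
\]
\end{lemma}

\begin{proof}
For $S\subseteq\Phi$ of rank $r$, let
$K_S=\{p\in\Lambda^*:\langle a,p\rangle\in q\ZZ\text{ for all }a\in S\}$.
The Smith normal form gives a basis $u_1,\dots,u_n$ of $\Lambda$ and positive
integers $d_1,\dots,d_r$ such that $d_1u_1,\dots,d_ru_r$ is a basis of $\ZZ S$.
Then $m(S)=d_1\cdots d_r$, so each $d_i$ divides $q$. The integers
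$\langle u_i,p\rangle$ are the coordinates of $p\in\Lambda^*$ in the dual
basis, and $p\in K_S$ if and only if $q/d_i$ divides $\langle u_i,p\rangle$ for
all $i\leq r$. Hence $K_S$ has index $q^r/m(S)$ in $\Lambda^*$. As $K_S$
contains $q\ZZ^n$, it accounts for a proportion $m(S)q^{-r}$ of $G$. Now
average the identity
\[
Y^{h(p)}=\bigl(1+(Y-1)\bigr)^{h(p)}=\sum_{S\,:\,p\in K_S}(Y-1)^{|S|}
\]
over $p\in G$, and multiply by $q^n$.
\end{proof}

The next lemma evaluates all the sums over colorings that will arise.

\begin{lemma}\label{lem:product}
Let $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_t$ be a finite set of colors,
divided into classes. Give each color $s$ a weight $w(s)$ and each class
$\Omega_c$ a parameter $y_c$, and let $w_c=\sum_{s\in\Omega_c}w(s)$. For
$p\in\Omega^n$ let $n_c(p)=\#\{i:p_i\in\Omega_c\}$. Then
\[
\sum_{p\in\Omega^n}\ \prod_{i=1}^n w(p_i)\prod_{c=1}^t y_c^{\binom{n_c(p)}2}
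=\Bigl[\,\prod_{c=1}^tF(w_cZ,y_c)\Bigr]_n .
\]
\end{lemma}

\begin{proof}
Grouping the colorings according to the numbers $n_c(p)$, we see that both
sides equal
\[
\sum_{n_1+\dots+n_t=n}\frac{n!}{n_1!\cdots n_t!}
\prod_{c=1}^t w_c^{n_c}\,y_c^{\binom{n_c}2}.\qedhere
\]
\end{proof}

\section{\textsf{Computing the arithmetic Tutte polynomials by averaging}}
\label{sec:compute}

Fix $n\geq1$, a classical root system $\Phi\subset\ZZ^n$, and one of its
lattices $\Lambda$. Let $q$ be a positive common multiple of $4n$ and of all
the $m(S)$. In each identity to be proved, the coefficients of $Z^n$ on the two
sides are polynomials in $X$ and $Y$. There are infinitely many choices of $q$,
so \textbf{it suffices to compare these coefficients at $X=q$.}

Let $I=\ZZ/q\ZZ$ and $J=(\frac12+\ZZ)/q\ZZ$ be the sets of integer and
half-integer colors. For a complex number $\zeta$ with $\zeta^q=1$, put
\[
N(\zeta)=\sum_{p\in I^n}\zeta^{p_1+\dots+p_n}\,Y^{h(p)},\qquad
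N'=\sum_{p\in J^n}Y^{h(p)}.
\]

If $\Lambda=L_k$ with $k\mid q$, then $G$ consists of the $q^n/k$ colorings in
$I^n$ whose sum is divisible by $k$. Since $\sum_{\zeta^k=1}\zeta^j$ is $k$
when $k\mid j$ and is $0$ otherwise, Lemma \ref{lem:average} reads
\begin{equation}\label{eq:Lk}
P^{L_k}_\Phi(q,Y)=\sum_{\zeta^k=1}N(\zeta).
\end{equation}
If $\Lambda=L_2^*$, then $\Lambda^*=L_2$ and $G=I^n\sqcup J^n$, so the lemma
reads
\begin{equation}\label{eq:L2}
P^{L_2^*}_\Phi(q,Y)=\tfrac12\bigl(N(1)+N'\bigr).
\end{equation}

It remains to evaluate these sums. We abbreviate $F_\pm=F(\pm2Z,Y)$ and
\[
E_B=F(YZ,Y^2)F(Z,Y^2),\qquad E_C=F(YZ,Y^2)^2,\qquad E_D=F(Z,Y^2)^2.
\]

\begin{proposition}\label{prop:sums}
In type $A$, if $\zeta$ has order $d\mid q$, then $N(\zeta)=[\Pi_d^{q/d}]_n$.
In types $\Phi=B,C,D$,
\[
N(1)=\bigl[E_\Phi F_+^{q/2-1}\bigr]_n,\qquad
N(-1)=\bigl[E_\Phi F_+^{q/4-1}F_-^{q/4}\bigr]_n,\qquad
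N'=\bigl[F_+^{q/2}\bigr]_n .
\]
\end{proposition}

\begin{proof}
Each formula is a case of Lemma \ref{lem:product}.

\medskip\noindent\textbf{\textsf{Type $A$:}}
Here $h(p)$ counts the pairs $i<j$ with $p_i=p_j$. Make each color $s\in I$ a
class by itself, with weight $\zeta^s$ and parameter $Y$. The resulting product
is $\prod_{s\in I}F(\zeta^sZ,Y)=\Pi_d^{q/d}$.

\medskip\noindent\textbf{\textsf{Types $B,C,D$:}}
Use the classes $\{s,-s\}$. They have two elements, except for $\{0\}$ and
$\{q/2\}$. The two roots $e_i\pm e_j$ together contribute $0$ to $h(p)$ if
$p_i$ and $p_j$ lie in different classes, $1$ if they lie in the same
two-element class, and $2$ if they lie in the same one-element class. So we
give two-element classes the parameter $Y$, and one-element classes the
parameter $Y^2$. In type $B$ the root $e_i$ contributes exactly when $p_i=0$,
and in type $C$ the root $2e_i$ contributes exactly when $p_i\in\{0,q/2\}$. We
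account for these roots by multiplying the weights of those colors by $Y$.

For $N(\zeta)$ with $\zeta=\pm1$, the color $s\in I$ has weight $\zeta^s$,
apart from this factor $Y$. Since $q/2$ is even, the classes $\{0\}$ and
$\{q/2\}$ together give the factor $E_\Phi$. The class $\{s,-s\}$ with
$0<s<q/2$ gives $F(2\zeta^sZ,Y)$. Among these $s$ there are $q/4-1$ even ones
and $q/4$ odd ones, which proves the first two formulas.

For $N'$, the set $J$ consists of $q/2$ two-element classes, and all weights
are $1$. Each class gives $F_+$.
\end{proof}

We can now read off the three theorems, which we restate in this notation.

\begin{restated}{thm:Z}
We have $\Psi_A=F(Z,Y)^X$, and $\Psi_\Phi=E_\Phi F_+^{X/2-1}$ for
$\Phi=B,C,D$.
\end{restated}

\begin{proof}
By \eqref{eq:Lk} with $k=1$, the $n$th coefficient at $X=q$ is $N(1)$. Apply
Proposition \ref{prop:sums}.
\end{proof}

\begin{restated}{thm:R}
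We have $\Psi^R_\Phi=\Psi_\Phi$ for $\Phi=A,B$, and
$\Psi^R_\Phi=\frac12F_+^{X/2-1}(F_++E_\Phi)$ for $\Phi=C,D$.
\end{restated}

\begin{proof}
In types $A$ and $B$ the lattice is $L_1$. In types $C$ and $D$ it is $L_2^*$,
and we substitute Proposition \ref{prop:sums} into \eqref{eq:L2}.
\end{proof}

\begin{restated}{thm:W}
We have $\Psi^W_A=\sum_{d\geq1}\varphi(d)(\Pi_d^{X/d}-1)$, $\Psi^W_C=\Psi_C$,
and $\Psi^W_\Phi=E_\Phi F_+^{X/4-1}(F_+^{X/4}+F_-^{X/4})$ for $\Phi=B,D$.
\end{restated}

\begin{proof}
In type $C$ the lattice is $L_1$. In types $B$ and $D$ it is $L_2$, so
\eqref{eq:Lk} gives $N(1)+N(-1)$, and we apply Proposition \ref{prop:sums}.

In type $A$ the lattice is $L_n$. For each $d\mid n$ there are $\varphi(d)$
roots of unity of order $d$, so \eqref{eq:Lk} and Proposition \ref{prop:sums}
give $\sum_{d\mid n}\varphi(d)[\Pi_d^{q/d}]_n$. Now $\Pi_d$ is unchanged when
$Z$ is multiplied by a $d$th root of unity, so $\Pi_d^{X/d}-1$ involves only
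positive powers of $Z^d$. Hence the infinite sum in the statement is a well
defined power series, and only its terms with $d\mid n$ contribute to the
coefficient of $Z^n$. The two coefficients therefore agree at $X=q$.
\end{proof}

\section{\textsf{The intermediate lattices}}\label{sec:other}

The group $\Lambda_W/\Lambda_R$ has order $2$ in types $B$ and $C$, so those
types have no further lattices. For $A_{n-1}$, the sum of coordinates on
$\ZZ^n/\ZZ\one$ identifies it with $\ZZ/n\ZZ$, and the subgroup of order
$k\mid n$ corresponds to $L_k\cap H$. For $D_n$ with $n$ odd it is cyclic of
order $4$, and the only lattice strictly in between is $\ZZ^n$. For $D_n$ with
$n$ even it is $(\ZZ/2\ZZ)^2$, and there are also two \emph{half-spin
lattices}: $\Lambda^+=L_2^*+\ZZ\cdot\frac12\one$, and its image $\Lambda^-$
under negation of the first coordinate.

\begin{theorem}\label{thm:other}
For $k\mid n$, and for even $n$, respectively,
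\[
P^{L_k\cap H}_{A_{n-1}}=\sum_{d\mid k}\varphi(d)\bigl[\Pi_d^{X/d}\bigr]_n,
\qquad
P^{\Lambda^\pm}_{D_n}=\tfrac12\bigl[\Psi^W_D+F(2Z,Y)^{X/2}\bigr]_n .
\]
\end{theorem}

\begin{proof}
Choose $q$ as in Section \ref{sec:compute}. The first formula follows from
\eqref{eq:Lk} and Proposition \ref{prop:sums}.

Negating the first coordinate permutes $D_n$ up to signs, so for the second
formula we need only consider $\Lambda^+$. Its dual is
$\{p\in L_2:\sum p_i\in2\ZZ\}$. Thus $G$ consists of the $q^n$ colorings in
$I^n\sqcup J^n$ with even sum. Those in $I^n$ contribute
$\frac12(N(1)+N(-1))$ to Lemma \ref{lem:average}. On $J^n$ the sum is an
integer, since $n$ is even, and negating $p_1$ changes its parity while
preserving $h(p)$. So the colorings in $J^n$ contribute $\frac12N'$.
\end{proof}

\section{\textsf{Computations}}\label{sec:checks}

We close with three checks, which are not part of the proofs. For $A_2$ in its
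weight lattice, the three cube roots of unity give
\[
P=[F(Z,Y)^X]_3+2[\Pi_3^{X/3}]_3=X^3+3X^2(Y-1)+3X(Y-1)^2(Y+2),
\]
that is, $M(x,y)=x^2+x+3y+4$. Next, at $Y=0$ we have $F(Z,0)=1+Z$, and
Proposition \ref{prop:sums} gives
\[
\begin{array}{c|l|l}
 & B_3 & D_4\\ \hline
N(1) & q^3-9q^2+26q-24 & q^4-12q^3+56q^2-120q+96\\
N(-1) & 6q-24 & 12q^2-72q+96\\
N' & q^3-6q^2+8q & q^4-12q^3+44q^2-48q
\end{array}
\]
The sums $N(1)+N(-1)$ are the characteristic polynomials of $B_3$ and $D_4$ in
their weight lattices. They agree with the tables of \cite{ACH}, as does the
polynomial $M$ above (listed there under $A_3$). For $D_4$ we also see that
$N(-1)+N'=N(1)$. By Theorem \ref{thm:other}, the half-spin lattices of $D_4$
therefore have the same characteristic polynomial as $\ZZ^4$, as triality
requires.

\end{document}
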